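# Separation cutoff on trees, from every starting point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis and Saloff-Coste proved that birth and death chains started at an endpoint have a separation cutoff if and only if the product of spectral gap and mixing time diverges. We prove that this condition implies separation cutoff from every starting point, on every tree, and more generally for reversible chains on graphs without long cycles. No larger class of graphs has this property. We give an explicit cutoff time and Gaussian bounds on a window of optimal order, in both continuous and lazy discrete time. In particular, worst-case separation cutoff and total variation cutoff are equivalent on trees, which answers a question of Hermon, Lacoin and Peres.

## 1. Introduction

### Setting

We consider an irreducible Markov chain on a finite set $V$, $|V|\ge2$, reversible with respect to $\pi$. There are two cases.

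* In *continuous time*, the generator is $-\mathcal L$.
* In *discrete time*, the transition matrix is $P=I-\mathcal L$. We always assume $P(x,x)\ge1/2$, and all times are integers.

Write $p(x,y)=-\mathcal L(x,y)$ for $x\ne y$, and let $G$ be the graph whose edges are the pairs with $p(x,y)>0$. The eigenvalues of $\mathcal L$ are $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, and $\lambda=\lambda_1$ is the spectral gap. In discrete time all of them are at most $1$. Put
$$h_t(x,y)=\frac{\mathbb P_x(X_t=y)}{\pi(y)}=h_t(y,x),\qquad \operatorname{sep}_x(t)=1-\min_y h_t(x,y).$$
The function $\operatorname{sep}_x$ is nonincreasing. Let $\tau_x(\varepsilon)=\inf\{t:\operatorname{sep}_x(t)\le\varepsilon\}$.

The worst-case quantities are $\operatorname{sep}=\max_x\operatorname{sep}_x$ and $\tau=\max_x\tau_x$. Let $\operatorname{tv}_x(t)$ be the total variation distance to $\pi$ at time $t$ from $x$, and $t_{\rm mix}(\varepsilon)$ the worst-case total variation mixing time. An omitted $\varepsilon$ equals $1/4$.

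A sequence of chains has *cutoff*, in any of these senses, if the ratio of the mixing times at levels $\varepsilon$ and $1-\varepsilon$ tends to $1$ for every $\varepsilon\in(0,1)$. We suppress the index of the sequence.

### Previous results

Diaconis and Saloff-Coste [6] proved that continuous-time birth and death chains started at $0$ have separation cutoff if and only if $\lambda\tau_0\to\infty$. The cutoff time is $\sum_{i\ge1}1/\lambda_i$. They also treated monotone discrete-time chains. The main later results are these.

* Ding, Lubetzky and Peres [7] showed that the endpoints are the worst starting points for separation. They also showed that, for birth and death chains, worst-case separation cutoff, total variation cutoff and the *product condition* $\lambda t_{\rm mix}\to\infty$ are equivalent. Chen and Saloff-Coste [2] expressed the cutoff times through mean hitting times.
* The criterion of [6] was extended to certain nonreversible chains on a segment, still started at an endpoint [3, 4, 12].
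* Basu, Hermon and Peres [1] proved that the product condition is equivalent to *total variation* cutoff on trees. Pedrotti and Salez [15] recently gave a general sufficient condition, also for total variation, in terms of a local Poincaré constant.
* Hermon, Lacoin and Peres [9] showed that, for general reversible chains, neither type of cutoff implies the other. They posed the open problem of whether the two are equivalent on trees. Hermon and Peres [10] showed that separation cutoff does not in general pass from lazy to continuous time.

To my knowledge, the problem of [9] has remained open. I also know of no separation result of this kind for an arbitrary starting point, even on a path.

### New results

A *block* of $G$ is a maximal 2-connected subgraph or a bridge. Let $b$ be the largest number of edges of a simple path contained in a block. **For a tree, $b=1$.** If the longest cycle of $G$ has length $\ell$, then $\ell-1\le b\le\ell^2$, the upper bound following from a theorem of Dirac [8].

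For real $s$ define
$$q(s)=\sigma(s)=s\ \text{ in continuous time},\qquad q(s)=1-e^{-s},\quad\sigma(s)=e^s-1\ \text{ in discrete time}.$$
For $s>0$ set
$$R_{xy}(s)=q(s)\int_0^\infty e^{-st}h_t(x,y)\,dt=\frac{\sigma\,(\sigma+\mathcal L)^{-1}(x,y)}{\pi(y)},$$
where the integral means $\sum_{t\ge0}$ in discrete time. The cutoff time will be
$$t_x^*=\max_y\ \sup_{s>0}\ \frac{-\log R_{xy}(s)}{s},\qquad t^*=\max_x t_x^*.$$

**Theorem 1.** *For every chain as above and every $x\in V$, we have $0<t_x^*<\infty$, and with $c=1/(16\cdot151^2)$,*
$$\operatorname{sep}_x(t)\ge1-2\exp\Big(-\frac{\lambda(t_x^*-t)^2}{32\,b\,t_x^*}\Big)\qquad(0\le t\le t_x^*),\tag{1}$$
$$\operatorname{sep}_x(t)\le3\exp\Big(-\frac{c\,\lambda(t-t_x^*)^2}{b^3\,t}\Big)\qquad(t\ge t_x^*).\tag{2}$$
*Consequently the same bounds hold for $\operatorname{sep}$, with $t^*$ in place of $t_x^*$.*

**Corollary 2 (any starting point).** *Take any sequence of chains and starting points $x$ with $\lambda\tau_x/b^3\to\infty$. Then there is separation cutoff from $x$, and*
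$$\tau_x(\varepsilon)=t_x^*+O_\varepsilon\Big(\sqrt{b^3t_x^*/\lambda}\Big).$$
*On trees, the hypothesis is simply $\lambda\tau_x\to\infty$.*

**Theorem 3 (worst case).** *Take a sequence of chains with bounded $b$, for instance on trees. In discrete time assume $\tau\to\infty$. The following are equivalent:*

1. *worst-case separation cutoff;*
2. *worst-case total variation cutoff;*
3. *$\lambda t_{\rm mix}\to\infty$;*
4. *$\lambda t^*\to\infty$.*

*When they hold, $\tau(\varepsilon)=t^*+O_\varepsilon(\sqrt{t^*/\lambda})$.*

**Theorem 4 (the class of graphs is optimal).** *Let $\mathcal G$ be a class of finite connected graphs. In either time setting, the following are equivalent.*

1. *The lengths of the cycles in graphs of $\mathcal G$ are uniformly bounded.*
2. *Every sequence of chains with graphs in $\mathcal G$, and starting points $x$ satisfying $\lambda\tau_x\to\infty$, has separation cutoff from $x$.*

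On a tree the cutoff time has a spectral formula. Let $\mu_j$ be the eigenvalues of the principal submatrix of $\mathcal L$ obtained by deleting the path from $x$ to $y$. Identity (8) below and $R_{xy}(0+)=1$ give
$$R_{xy}(s)=\frac{\prod_j(1+\sigma/\mu_j)}{\prod_{i\ge1}(1+\sigma/\lambda_i)}.\tag{3}$$
For a birth and death chain started at $0$, the maximizing $y$ is the other endpoint and the numerator is empty. Thus $t_0^*=\sum_{i\ge1}1/\lambda_i$, the time found in [6]. In general the supremum over $s$ need not occur at $s=0+$, as Section 7 shows.

For bounded $b$, the order of the window cannot be improved: the biased walk on a path has a Gaussian profile on exactly this scale [6, Section 7]. I do not claim that the power $b^3$ is optimal.

From a *specified* starting point, the condition $\lambda\tau_x\to\infty$ is not necessary. Consider the walk on $\{-n,\dots,n\}$ with outward rates $2$ and inward rates $1$, started at $0$. Its gap is exponentially small. Yet its separation equals that of $|X_t|$, which has cutoff at a time of order $n$ by [6].

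### Method

We write $h_t(x,y)$ as a distribution function plus $A$ times a probability density, both built from one sum of independent passage times. The coefficient $A$ can be arbitrarily large, so concentration of that sum does not locate the cutoff. The main step, Proposition 9, is a pointwise lower bound on its density that holds arbitrarily far into the lower tail.

The decomposition of hitting times towards a central point follows [1, 7]. The role of sums of two hitting times and their large deviations was identified in the counterexamples of [9]. The representation of reversible hitting times as mixtures of sums of exponential or geometric variables is due to Miclo [13], with a loop-erasure proof in [14]. We prove the version we need. Exponential tilting is Cramér's classical method [5].

## 2. The structure of the heat kernel

Throughout, set
$$\theta=2/\lambda,\qquad\kappa=b\theta.$$

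### Admissible variables

A *basic variable of mean $r$* is exponential in continuous time, and geometric on $\{1,2,\dots\}$ in discrete time. In both cases its Laplace transform is $1/(1+\sigma(s)r)$ and its variance is at most $r^2$.

Put $\bar r=r$ in continuous time and $\bar r=r-1$ in discrete time. Tilting the law by the weight $e^{-st}$ gives a basic variable of mean
$$r(s)=\frac{r}{1+q(s)\bar r}.\tag{4}$$
This holds for all real $s$ for which the denominator is positive. On that interval $r(s)$ is nonincreasing and convex.

Call $T$ *admissible* if it has the law of a finite, possibly empty, sum $\sum_iT_i$ of the following kind.

* There are labels $\omega_i$, each taking finitely many values, such that the pairs $(\omega_i,T_i)$ are independent.
* Given $\omega_i$, the variable $T_i$ is a sum of $K_i\in\{1,\dots,b\}$ independent basic variables with means $r_{ij}\le\theta$. Here $K_i$ and $r_{ij}$ are functions of $\omega_i$.
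* In discrete time, for all $n\ge0$ and $s\ge0$,
$$\mathbb P(T_i=n+1)\ge\tfrac12\mathbb P(T_i=n),\qquad \mathbb E^s[T_i-K_i]\ge\tfrac12e^{-s}\,\mathbb E^sK_i.\tag{5}$$

Here $\mathbb P^s$ is the measure with density $e^{-sT}/\varphi(s)$, where $\varphi(s)=\mathbb Ee^{-sT}$. The first two properties persist under $\mathbb P^s$ for $s\ge0$.

Write $m(s)=\mathbb E^sT$ and $m=m(0)$. Then $(\log\varphi)'(s)=-m(s)$ and $m'(s)=-\operatorname{Var}^sT$. The limit $m(\infty)$ is the minimum of the support of $T$.

Let $M_i=\sum_jr_{ij}\le\kappa$ be the conditional mean of $T_i$. We have
$$\mathbb E[T_i^2\mid\omega_i]\le2M_i^2,\qquad\sum_i\mathbb EM_i^2\le\kappa m,\qquad\operatorname{Var}T\le2\kappa m.\tag{6}$$
These bounds also hold under $\mathbb P^s$, with the tilted means. Moreover,
$$e^{-sm}\le\varphi(s)\le e^{-sm(1-\kappa s)}\quad(s\ge0),\qquad \mathbb Ee^{\xi T}\le e^{\xi m+2\kappa m\xi^2}\quad\Big(0\le\xi\le\frac1{2\kappa}\Big).\tag{7}$$
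The bounds on $\varphi$ follow from Jensen's inequality and $e^{-z}\le1-z+z^2/2$ for $z\ge0$. The last bound follows from
$$\mathbb E[e^{\xi T_i}\mid\omega_i]\le\prod_j(1-\xi r_{ij})^{-1}\le(1-\xi M_i)^{-1}\le1+\xi M_i+2\xi^2M_i^2.$$

### A path expansion

For $\Omega\subseteq V$, let $\mathcal L_\Omega$ be the principal submatrix indexed by $\Omega$. For $a,v\in\Omega$,
$$(\sigma+\mathcal L_\Omega)^{-1}(a,v)=\sum_\gamma p(\gamma)\,\frac{\det(\sigma+\mathcal L_{\Omega\setminus\gamma})}{\det(\sigma+\mathcal L_\Omega)}.\tag{8}$$
The sum is over simple paths from $a$ to $v$ in $\Omega$, and $p(\gamma)$ is the product of $p$ along the path. This is Cramer's rule, with the permutations in the cofactor grouped by their cycle through $a$ and $v$. The sign of that cycle cancels the signs of the off-diagonal entries.

By reversibility, $\mathcal L_\Omega$ is conjugate by a diagonal matrix to $O\operatorname{diag}(\nu_i)O^{\mathsf T}$ with $O$ orthogonal. Diagonal conjugation preserves principal minors. By Jacobi's identity, the ratio in (8) is the principal minor of $(\sigma+\mathcal L_\Omega)^{-1}$ indexed by $\gamma$. The Cauchy–Binet formula therefore gives
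$$\frac{\det(\sigma+\mathcal L_{\Omega\setminus\gamma})}{\det(\sigma+\mathcal L_\Omega)}=\sum_{|S|=|\gamma|}(\det O_{\gamma,S})^2\prod_{i\in S}\frac1{\sigma+\nu_i},\tag{9}$$
where $|\gamma|$ is the number of vertices of $\gamma$.

Let $H_a$ denote the hitting time of $a$. Recall that a simple path between two vertices of a block stays in that block.

**Lemma 5.** *Let $a\ne a'$ lie in a common block, and let $\Omega$ be the component of $G-a'$ containing $a$. If $\pi(\Omega)\le1/2$, then $H_{a'}$ under $\mathbb P_a$ is admissible.*

*Proof.* If $f$ is supported on $\Omega$, then
$$\langle f,\mathcal Lf\rangle_\pi\ge\lambda\operatorname{Var}_\pi f\ge\lambda(1-\pi(\Omega))\|f\|_\pi^2.$$
Hence $1/\nu_i\le\theta$ for all $i$. In discrete time we also have $\nu_i\le1$.

In both time settings,
$$\mathbb E_ae^{-sH_{a'}}=\sum_{v\in\Omega}(\sigma+\mathcal L_\Omega)^{-1}(a,v)\,p(v,a').$$
Insert (8) and (9). Each contributing $\gamma$ extends to a simple path from $a$ to $a'$ with $|\gamma|$ edges, so $|\gamma|\le b$. Thus $H_{a'}$ is a mixture, with label $\omega=(\gamma,S)$, of sums of $K=|\gamma|$ basic variables with means $1/\nu_i$, $i\in S$. Setting $s=0$ shows that the weights sum to $1$.

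It remains to check (5) in discrete time. The first inequality follows by holding at the first step. For the second, put $z=e^{-s}$. Given $\gamma$, the generating function of $H_{a'}$ is proportional to
$$z^{|\gamma|}\frac{\det(I-zP_{\Omega\setminus\gamma})}{\det(I-zP_\Omega)}=z^{|\gamma|}\exp\sum_{n\ge1}\frac{z^n}{n}\big(\operatorname{tr}P_\Omega^n-\operatorname{tr}P_{\Omega\setminus\gamma}^n\big).$$
All the trace differences are nonnegative, and the first is at least $|\gamma|/2$. Applying $z\,\partial_z\log$ shows that the tilted conditional mean is at least $|\gamma|(1+z/2)$. Average over the tilted law of $\gamma$. ∎

**Lemma 6.** *For all $x,y\in V$ there are a constant $A\ge0$ and independent nonnegative variables $T,U,W$ such that*
$$R_{xy}(s)=\varphi(s)\big(\mathbb Ee^{-sU}+Aq(s)\,\mathbb Ee^{-sW}\big),\qquad\varphi(s)=\mathbb Ee^{-sT}.\tag{10}$$
*Here $T$ is admissible, $U$ is a mixture of sums of at most $b$ independent basic variables with means at most $\theta$, and $\mathbb EU,\mathbb EW\le\kappa$.*

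*Proof.* First let $a,a'$ be vertices of a common block, possibly equal. Apply (8) and (9) with $\Omega=V$. They express $R_{aa'}$ as a nonnegative combination of terms
$$\sigma\prod_{i\in S}(\sigma+\lambda_i)^{-1},\qquad1\le|S|\le b+1.$$
The terms with $0\notin S$ vanish as $s\downarrow0$, whereas $R_{aa'}(0+)=1$. So the terms with $0\in S$ add up to $\mathbb Ee^{-sU}$, with $U$ as stated.

The other terms add up to $A\sigma\,\mathbb Ee^{-sU'}$. Here $U'$ is a mixture of nonempty sums of at most $b+1$ basic variables with means at most $1/\lambda$. Take $W=U'$ in continuous time and $W=U'-1$ in discrete time, where $\sigma=qe^s$. If $A=0$, take $W=0$. Then $\mathbb EW\le(b+1)/\lambda\le\kappa$ and
$$R_{aa'}(s)=\mathbb Ee^{-sU}+Aq(s)\,\mathbb Ee^{-sW}.\tag{11}$$
This settles the case $x=y$.

For $x\ne y$, list $x=v_0,v_1,\dots,v_k=y$, where $v_1,\dots,v_{k-1}$ are the vertices separating $x$ from $y$, in order. Consecutive vertices in the list share a block.

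Let $C_i$ and $C_i'$ be the components of $G-v_i$ containing $x$ and $y$ respectively, with $C_0=C_k'=\emptyset$. The sets $C_i$ increase, the sets $C_i'$ decrease, and $C_i\cap C_i'=\emptyset$. Let $j$ be the largest index with $\pi(C_j)\le1/2$. Then $\pi(C_i)\le1/2$ for $i\le j$, and $\pi(C_i')\le1/2$ for $i>j$.

Put $a=v_j$ and $a'=v_{\min(j+1,k)}$. By Lemma 5 and the strong Markov property, $H_a$ under $\mathbb P_x$ and $H_{a'}$ under $\mathbb P_y$ are admissible. Let $T$ be their independent sum. The strong Markov property and symmetry give
$$R_{xy}=\mathbb E_xe^{-sH_a}\,R_{ay}=\mathbb E_xe^{-sH_a}\,\mathbb E_ye^{-sH_{a'}}\,R_{aa'}.$$
Now use (11). ∎

Inverting (10) gives, for $t>0$,
$$h_t(x,y)=\mathbb P(T+U\le t)+A\,f_{T+W}(t).\tag{12}$$
Here $f_{T+W}$ is the density of $T+W$. Throughout, *density* means the version continuous on $(0,\infty)$ in continuous time, and the probability mass function in discrete time.

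## 3. A pointwise lower bound for admissible densities

An admissible density need not be unimodal, but it is log-concave once the labels are fixed. Lemma 7 bounds such a conditional density at any point that its mean can reach by tilting. Lemma 8 shows that fixing the labels retains a definite fraction of the effect of tilting.

**Lemma 7.** *Let $Y$ be a sum of independent basic variables with means $r_j\le\theta$, and let $g$ be its density. Put $M(s)=\sum_jr_j(s)$ and $M=M(0)$. Suppose that $s,\ell>0$ and a time $v$ satisfy*
$$|v-M|\le\ell\le M-M(s),\qquad\theta M\le\ell^2.$$
*Then $g(v)\ge e^{-s\ell}/(23\ell)$.*

*Proof.* We first find $\xi\in[-s,s]$ with $M(\xi)=v$. For $v\le M$, continuity suffices. For $v>M$, note that $M(\cdot)$ is nonconstant, so it tends to infinity at the left endpoint of its domain. If $-s$ is outside the domain, we are done. Otherwise convexity gives $M(-s)\ge2M-M(s)\ge v$.

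Let $Y'$ have the tilted density $g_\xi(t)=g(t)e^{-\xi t}/\mathbb Ee^{-\xi Y}$, so that $\mathbb EY'=v$. The differences $r_j(\xi)-r_j$ have a common sign and sum to $v-M$. Hence
$$\mathbb E|Y'-v|\le\Big(\sum_jr_j(\xi)^2\Big)^{1/2}\le\sqrt{\theta M}+\ell\le2\ell.$$

Convolution preserves log-concavity on both $\mathbb R$ and $\mathbb Z$. Thus $\log g_\xi$ is concave on the support of $Y'$, after linear interpolation in discrete time.

Let $\rho(t)=Z^{-1}e^{-|t-v|/\ell}$ be a probability density on $\mathbb R$ or $\mathbb Z$. In continuous time $Z=2\ell$. In discrete time $\ell^2\ge\theta M\ge1$, so $Z\le1+2\ell\le3\ell$. Jensen's inequality and the nonnegativity of relative entropy give
$$\log g_\xi(v)\ge\mathbb E\log g_\xi(Y')\ge\mathbb E\log\rho(Y')\ge-2-\log(3\ell).$$
Since $3e^2<23$, another use of Jensen's inequality gives
$$g(v)=g_\xi(v)\,e^{\xi v}\,\mathbb Ee^{-\xi Y}\ge g_\xi(v)\,e^{\xi(v-M)}\ge\frac{e^{-s\ell}}{23\ell}.\qquad∎$$

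**Lemma 8.** *Let $T$ be admissible, $s>0$ and $s_0\ge0$. In discrete time assume $s_0\le1$. Let $r_{ij}$ now denote the conditional means under $\mathbb P^{s_0}$, and put*
$$\Delta=\sum_{i,j}\big(r_{ij}-r_{ij}(s)\big).$$
*Then $m(s_0)-m(s_0+s)\le24\,b\,\mathbb E^{s_0}\Delta$.*

*Proof.* Write $\mathbb E'=\mathbb E^{s_0}$, $q=q(s)$ and $M_i=\sum_jr_{ij}$. We have $\mathbb E^{s_0+s}T_i\ge\mathbb E'[T_ie^{-sT_i}]$ and $1-e^{-sT_i}\le\min(1,qT_i)$. By (6),
$$m(s_0)-m(s_0+s)\le\sum_i\mathbb E'\min(M_i,2qM_i^2).$$
Next,
$$\min(M_i,2qM_i^2)\le\frac{3b\,qM_i^2}{b+qM_i}\le3b\sum_j\frac{qr_{ij}^2}{1+qr_{ij}}.\tag{13}$$
The first inequality follows on multiplying by $b+qM_i$. The second is Cauchy–Schwarz, using $\sum_j(1+qr_{ij})\le b+qM_i$.

By (4), $r-r(s)=qr\bar r/(1+q\bar r)$. In continuous time this equals the summand in (13), and the proof is complete.

In discrete time, $r^2\le2r\bar r+1$ and $1+q\bar r\le r$. Therefore
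$$\frac{qr^2}{1+qr}\le2\big(r-r(s)\big)+q,\qquad r-r(s)\ge q\bar r.$$
With $K=\sum_iK_i$, the second inequality and (5) give
$$\mathbb E'\Delta\ge q\,\mathbb E'[T-K]\ge\frac q{2e}\,\mathbb E'K.$$
The first then gives
$$m(s_0)-m(s_0+s)\le3b\,(2\mathbb E'\Delta+q\mathbb E'K)\le3b(2+2e)\,\mathbb E'\Delta\le24b\,\mathbb E'\Delta.\qquad∎$$

**Proposition 9.** *Let $T$ be admissible, and let $u,d>0$ satisfy*
$$d^2\ge8\kappa u,\qquad m\ge u-d,\qquad m(\infty)<u-73bd.$$
*Then there is $s\ge288/d$ such that $\Lambda:=\varphi(s)\,e^{s(u-150bd)}$ is at most $1$, and the density $f$ of $T$ satisfies*
$$f(v)\ge\frac{\Lambda}{62d}\qquad\text{for all times }v\in[u-d,u].$$

*Proof.* The hypotheses imply $u>d$, and hence $d\ge8\kappa$ and $m>0$. In particular, the sum $T$ is nonempty, and $d\ge1$ in discrete time.

By continuity, choose $0\le s_0<s_1$ with
$$m_0:=m(s_0)=\min(m,u)\in[u-d,u],\qquad m_1:=m(s_1)=m_0-72bd\ge u-73bd.$$
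We take $s=s_1$. By (6),
$$72bd=\int_{s_0}^{s_1}\operatorname{Var}^\xi T\,d\xi\le2\kappa u\,s_1\le d^2s_1/4,$$
so $s_1\ge288/d$. Since $m(\cdot)$ is nonincreasing,
$$\varphi(s_1)\le e^{-s_1m_1},\qquad\varphi(s_0)\ge\varphi(s_1)\,e^{(s_1-s_0)m_1}.\tag{14}$$
The first of these gives $\Lambda\le1$. Now fix a time $v\in[u-d,u]$.

*Case 1: continuous time, or discrete time with $s_0\le1$.* Work under $\mathbb P^{s_0}$. Let $M=\sum_iM_i$ be the mean of $T$ given the labels, and let $\Delta$ be as in Lemma 8, for the increment $s_1-s_0$. Then $M$ has mean $m_0$, and $\Delta$ has mean at least $3d$.

Both $M$ and $\Delta$ are sums of independent terms, the $i$th lying in $[0,M_i]$. By (6), each has variance at most $\kappa u\le d^2/8$. Chebyshev's inequality shows that, with probability at least $3/4$,
$$|M-m_0|\le d\qquad\text{and}\qquad\Delta\ge2d.$$
On this event $|v-M|\le2d\le\Delta$ and $\theta M\le2\kappa u\le(2d)^2$. Lemma 7 with $\ell=2d$ therefore applies to the conditional law of $T$. Averaging over the labels,
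$$\frac{f(v)e^{-s_0v}}{\varphi(s_0)}\ge\frac34\cdot\frac{e^{-2s_1d}}{46d}\ge\frac{e^{-2s_1d}}{62d}.$$
Using (14) and $v\ge m_1$, we get
$$f(v)\ge\frac{\varphi(s_1)\,e^{s_1(m_1-2d)}}{62d}\ge\frac\Lambda{62d}.$$

*Case 2: discrete time with $s_0>1$.* Under $\mathbb P^{s_1}$, the variance of $T$ is at most $d^2/4$. So $T\in[m_1-d,m_1+d]$ with probability at least $3/4$. This interval contains at most $3d$ integers, and one of them, $v'$, satisfies $\mathbb P^{s_1}(T=v')\ge1/(4d)$. Note that $u-74bd\le v'\le v$.

The first inequality in (5) is preserved by convolution, so $f(n+1)\ge f(n)/2\ge e^{-s_1}f(n)$. Hence
$$f(v)\ge e^{-74bds_1}f(v')\ge\frac{\varphi(s_1)\,e^{s_1(u-148bd)}}{4d}\ge\frac\Lambda{62d}.\qquad∎$$

## 4. Proof of Theorem 1

For a given $y$, use the notation of Lemma 6 and put $\widetilde R(s)=(1+Aq(s))\varphi(s)$. By (10) and Jensen's inequality,
$$e^{-\kappa s}\widetilde R(s)\le R_{xy}(s)\le\widetilde R(s).\tag{15}$$
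In particular $R_{xy}(s)\ge e^{-s(m+\kappa)}$, so $t_x^*<\infty$. For $y\ne x$ we have $R_{xy}(s)\to0$ as $s\to\infty$, so $t_x^*>0$.

### The upper bound (2)

Let $u>t_x^*$ be a time, and define $d>0$ by $u=t_x^*+151bd$. We must show that, for every $y$,
$$1-h_u(x,y)\le3e^{-d^2/(8\kappa u)}.$$
We may assume $d^2\ge8\kappa u$, since otherwise the right side exceeds $1$. As $d\le u$, this gives $d\ge8\kappa$.

*Suppose $m\le u-d$.* Take $\xi=d/(4\kappa u)\le1/(4\kappa)$. Then $\mathbb Ee^{\xi U}\le(1-\xi\kappa)^{-1}\le2$. By (12) and (7),
$$1-h_u(x,y)\le\mathbb P(T+U>u)\le2e^{-\xi d+2\kappa u\xi^2}=2e^{-d^2/(8\kappa u)}.$$

*Suppose $m>u-d$.* We show that $h_u(x,y)\ge1$. The definition of $t_x^*$, (15) and $q(s)\le s$ give
$$(1+As)\varphi(s)\ge e^{-st_x^*}\qquad\text{for all }s>0.\tag{16}$$
Since $\varphi(s)\le e^{-sm(\infty)}$, letting $s\to\infty$ gives $m(\infty)\le t_x^*<u-73bd$. Thus Proposition 9 applies. For its $s$ and $\Lambda$, inequality (16) reads $(1+As)\Lambda\ge e^{sd}$. As $\Lambda\le1$,
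$$A\Lambda\ge\frac{e^{sd}-1}{s}.$$
Markov's inequality gives $\mathbb P(W\le d)\ge1/2$. By (12), and because $sd\ge288$,
$$h_u(x,y)\ge A\,\mathbb Ef(u-W)\ge\frac{A\Lambda}{124d}\ge\frac{e^{sd}-1}{124\,sd}\ge1.$$

### The lower bound (1)

Fix a time $t\le t_x^*$ and put $\beta=1-\operatorname{sep}_x(t)$. If $t_x^*-t<2\kappa$, the exponent in (1) is greater than $-1/8$ and (1) is trivial. So assume $t_x^*-t\ge2\kappa$.

Choose $y$ attaining the maximum in the definition of $t_x^*$. By monotonicity of separation, $h_u(x,y)\ge\beta$ for all $u\ge t$. Hence
$$\beta\le e^{st}R_{xy}(s)\le e^{st}\widetilde R(s)\qquad\text{for all }s>0.\tag{17}$$
By (15), $t_0:=\sup_{s>0}\big(-s^{-1}\log\widetilde R(s)\big)$ lies in $[t_x^*-\kappa,t_x^*]$.

Take $t'\in(t,t_0)$ and $s>0$ with $\widetilde R(s)\le e^{-st'}$. Put $w=t'-t$ and $s'=w/(2\kappa t')$, so that $\kappa s'\le1/2$. We claim that
$$\beta\le2e^{-w^2/(4\kappa t')}.\tag{18}$$
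If $s\ge s'/2$, then (17) gives $\beta\le e^{-sw}\le e^{-s'w/2}$, which suffices.

Suppose $s<s'/2$, and put $D=m-t'$. From $\varphi(s)\ge e^{-sm}$ we get $1+Aq(s)\le e^{sD}$, and in particular $D\ge0$. The function $q(s)/s$ is nonincreasing and $(e^{sD}-1)/s$ is nondecreasing. Therefore
$$1+Aq(s')\le1+s'\,\frac{e^{sD}-1}{s}\le1+2(e^{s'D/2}-1)\le2e^{s'D/2}.$$
By (7) and $\kappa s'\le1/2$,
$$\widetilde R(s')\le2\exp\big(s'D/2-s'(t'+D)(1-\kappa s')\big)\le2\exp\big(-s't'(1-\kappa s')\big).$$
Now (17) at $s'$ gives $\beta\le2\exp(-s'w+\kappa t's'^2)$, which is (18).

Let $t'\uparrow t_0$. Since $t_0-t\ge(t_x^*-t)/2$ and $t_0\le t_x^*$, we obtain
$$\beta\le2\exp\Big(-\frac{(t_x^*-t)^2}{16\kappa t_x^*}\Big),$$
which is (1).

For the worst-case bounds, apply (1) at a maximizer of $t_x^*$, and (2) at every $x$. ∎

## 5. The cutoff criteria

**Proof of Corollary 2.** By (2), $\tau_x\le2t_x^*+Cb^3/\lambda$ for an absolute constant $C$. The hypothesis therefore gives $\lambda t_x^*/b^3\to\infty$, that is,
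$$w:=\sqrt{b^3t_x^*/\lambda}=o(t_x^*).$$
Apply (1) and (2) at $t_x^*\pm C_\varepsilon w$, with $C_\varepsilon$ large. Rounding is harmless in discrete time because $\lambda\le1$. The same proof applies to $\tau$ and $t^*$. ∎

For Theorem 3 we also need a total variation estimate. For trees, the resulting cutoff criterion is that of [1].

**Lemma 10.** *There is a number $m^*\ge0$, independent of $\varepsilon$, such that $t_{\rm mix}(\varepsilon)=m^*+O_\varepsilon(\kappa+\sqrt{\kappa m^*})$.*

*Proof.* For any block $B$, each component of $G-B$ is attached to a single vertex of $B$. Choose $B$ to minimize the largest $\pi$-mass of such a component.

This mass is at most $1/2$. Indeed, suppose a component $C$, attached at $v$, has mass greater than $1/2$. Let $B'$ be the block of an edge from $v$ to $C$. Every component of $G-B'$ is a proper subset of $C$ or is disjoint from $C$. This contradicts minimality.

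From any $x$, the chain enters $B$ at a deterministic vertex $a(x)$. As in Lemma 6, the hitting time $H_B$ is admissible. With $m_x=\mathbb E_xH_B$, its variance is at most $2\kappa m_x$.

The eigenvalue bound in Lemma 5, applied to each component of $G-B$, gives
$$\mathbb E_\pi H_B=\langle\mathbf 1,\mathcal L_{V\setminus B}^{-1}\mathbf 1\rangle_\pi\le\theta\le\kappa.$$
For $a\in B$ we have $R_{ay}=\mathbb E_ye^{-sH_B}R_{a\,a(y)}$. Inverting with (11) and using Markov's inequality gives $1-h_w(a,y)\le(m_y+\kappa)/w$ for times $w>0$. Hence
$$\operatorname{tv}_a(w)=\sum_y\pi(y)\,(1-h_w(a,y))^+\le2\kappa/w.$$
The Markov property, at $H_B$ and at $t$ respectively, now gives
$$\operatorname{tv}_x(t+w)\le\mathbb P_x(H_B>t)+2\kappa/w,$$
$$\mathbb P_x(H_B>t+w)\le\operatorname{tv}_x(t)+\mathbb P_\pi(H_B>w)\le\operatorname{tv}_x(t)+\kappa/w.$$
Take $w$ to be a large $\varepsilon$-dependent multiple of $\kappa$, and apply Chebyshev's inequality. The lemma follows with $m^*=\max_xm_x$. ∎

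**Proof of Theorem 3.** We use the standard inequalities for reversible chains [11]
$$t_{\rm mix}\le\tau\le2t_{\rm mix}(1/16)\le8t_{\rm mix},\qquad\operatorname{sep}(t)\ge\max_x\operatorname{tv}_x(t)\ge\tfrac12e^{-\lambda t},$$
with $(1-\lambda)^t$ in place of $e^{-\lambda t}$ in discrete time.

Under either type of cutoff, the corresponding distance at time $2\tau$ tends to $0$. This forces $\lambda\tau\to\infty$, using $\tau\to\infty$ in discrete time. So each of statements 1 and 2 implies statement 3.

Statement 3 implies statement 2 by Lemma 10, since it forces $m^*/\kappa\to\infty$. It implies statement 4 because $\tau\le2t^*+Cb^3/\lambda$. Finally, statement 4 implies statement 1, with the stated window, by the worst-case form of Theorem 1. ∎

## 6. Long cycles: proof of Theorem 4

If the cycle lengths are bounded, then so is $b$, and Corollary 2 applies.

Conversely, suppose that $G\in\mathcal G$ contains a cycle of large length $\ell$, and put $n=\lfloor\ell/3\rfloor$. We construct a continuous-time chain with graph exactly $G$, and a vertex $x$, such that
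$$\lambda>\tfrac12,\qquad0.4<\operatorname{sep}_x(t)<0.6\quad\text{for }t\in\{5n/4,\ 7n/4\}.\tag{19}$$
Along a sequence with $\ell\to\infty$, this gives $\lambda\tau_x\to\infty$ and $\tau_x(0.4)/\tau_x(0.6)\ge7/5$, so there is no cutoff. The use of two routes with different durations comes from Aldous's example [11, Chapter 18].

We specify vertex weights and edge conductances. A jump rate is the conductance divided by the weight of the starting vertex, so the chain is reversible.

*Step 1: the cycle.* Choose vertices $x,o$ splitting the cycle into arcs of lengths $n$ and $\ell-n\ge2n$. Choose a function $\psi$ that strictly decreases along both arcs from $x$ to $o$, with $\psi(o)=0$. For $0<\rho<1$, give $v$ the weight $\rho^{\psi(v)}$. Give each edge the smaller of the weights of its endpoints.

As $\rho\to0$, the generator converges to that of the chain which moves along each edge towards $o$ at rate $1$ and is absorbed at $o$. The limit of $\mathcal L$ is triangular, with diagonal $0,1,\dots,1,2$. Hence $\lambda\to1$.

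For $y\ne o$ and $t>0$, the probability $\mathbb P_x(X_t=y)$ has a positive limit, while $\pi(y)\to0$. So $h_t(x,y)\to\infty$. It follows that $\operatorname{sep}_x(t)$ converges to the probability that the limiting chain is not absorbed by time $t$.

That chain takes each arc with probability $1/2$. By the law of large numbers, (19) holds for large $n$ and sufficiently small $\rho$. Fix such a $\rho$.

*Step 2: the rest of $G$.* For each vertex $v$ at distance $k\ge1$ from the cycle, choose a neighbouring parent at distance $k-1$. Give $v$ weight $\eta^k$, and give its parent edge conductance $N\eta^k$, where $N>1$. Give every remaining edge conductance $\eta^{|V|}$.

As $\eta\to0$, the generator converges. In the limit, vertices off the cycle jump only to their parents, at rate $N$, and the chain on the cycle is that of Step 1. The additional eigenvalues all equal $N$. Also $\pi(x)$ converges to its positive value from Step 1.

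Now use $h_t(x,y)=\mathbb P_y(X_t=x)/\pi(x)$. Letting $\eta\to0$ and then $N\to\infty$, this converges to the Step 1 value of $h_t(x,y')$, where $y'$ is the ancestor of $y$ on the cycle. So (19) holds on $G$ for suitable $N$ and $\eta$.

*Step 3: discrete time.* For small $\delta>0$, the matrix $P=I-\delta\mathcal L$ is lazy and has gap $\delta\lambda$. Moreover $P^{\lfloor t/\delta\rfloor}\to e^{-t\mathcal L}$ as $\delta\to0$. Choosing $\delta$ sufficiently small for each graph gives a discrete-time counterexample. ∎

When $G$ is itself a cycle, this construction has $\lambda\tau_x$ at least a constant times $b$. So the exponent $3$ in Corollary 2 cannot be replaced by any exponent below $1$.

## 7. An example

On trees, the asymptotics of the spectrum no longer determine the separation cutoff time. Attach to a vertex $z$ two paths of $n$ edges each, and one further leaf $o$. On the two paths use rate $1$ towards $z$ and rate $n^{-2}$ away from $z$. For fixed $\alpha>0$, set $p(z,o)=1$ and $p(o,z)=e^{-\alpha n}$.

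After symmetrization, $\mathcal L$ is within $O(1/n)$ of $\operatorname{diag}(0,1,\dots,1)$ in operator norm. So its $2n+1$ nonzero eigenvalues are all $1+O(1/n)$, whatever the value of $\alpha$.

By (3), a pair of vertices at distance $k$ contributes at most $k+O(1)$ to $t^*$. The pair formed by $o$ and the end of a long path contributes $n+O(1)$. Among pairs on different long paths, the two ends $x,y$ contribute most, and
$$-\log R_{xy}(s)=(2n+O(1))\log(1+s)-\log(1+se^{\alpha n}).$$
For large $n$ this is negative when $s\le1/n$. For $s\ge1/n$ the last logarithm is at least $\alpha n-\log n$, and for fixed $s$ it is $\alpha n+O(1)$. Therefore
$$\frac{t^*}{n}\longrightarrow\max\Big\{1,\ \sup_{s>0}\frac{2\log(1+s)-\alpha}{s}\Big\}=\max\{1,2c_\alpha\},$$
where $c_\alpha\in(0,1)$ solves $c_\alpha-1-\log c_\alpha=\alpha/2$.

By Theorem 3 there is separation cutoff at time $\max\{1,2c_\alpha\}\,n$. As $\alpha$ varies, the constant takes every value in $[1,2)$, although $\sum_{i\ge1}1/\lambda_i\sim2n$ throughout.
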